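# DECOHERENCE IN THE SPIN BATH AT STRONG COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Prokof'ev–Stamp model of a tunneling system coupled to $N$ environmental spins, for $N\to\infty$ at arbitrary fixed couplings. The known solution needs bath rotation angles that vanish as $N$ grows, and a hyperfine splitting much larger than the tunneling amplitude. We remove both conditions. Coherence is lost without dissipation, in a time $\propto N^{1/4}$, according to an explicit law that involves only two averages of the angles. If the angles are unequal, a finite fraction of the bath states blocks tunneling on this time scale, even at zero polarization.

PACS numbers: 03.65.Yz, 75.45.+j, 76.90.+d

Localized spins can destroy the coherence of a tunneling coordinate without taking energy from it. Prokof'ev and Stamp [1] showed this for the Hamiltonian
$$
H=-\frac{\Delta}{2}\big(|{\uparrow}\rangle\langle{\downarrow}|\,U+{\rm H.c.}\big)+\frac{\omega_0}{2}\tau_z\sum_{k=1}^N\sigma_k^z,\qquad U=e^{i\sum_k\alpha_k\vec n_k\cdot\vec\sigma_k}. \tag{1}
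$$
Start the system in $|{\uparrow}\rangle$, and the bath in the uniform mixture of states with polarization $\sum_k\sigma_k^z=M$. For $\omega_0\gg\Delta$ and $\alpha_k^2\ll N^{-1/2}$ (with $\vec n_k\perp z$), they found the probability of $|{\uparrow}\rangle$ at time $t$ to be
$$
{\cal P}_M(t)=\int_0^\infty d\rho\,\rho e^{-\rho^2}\big[1+\cos\big(\Delta t\,J_M(2\sqrt\lambda\,\rho)\big)\big],\qquad e^{-\lambda}=\prod_k\cos\alpha_k . \tag{2}
$$
But the couplings of a spin bath are independent of $N$, so the condition on $\alpha_k$ fails in every sufficiently large bath.

The fuller treatments [2,3] add other couplings and solve the case $\omega_0=0$ for all angles. For $\omega_0\ne0$ they retain the Bessel form (2). Equal couplings can be handled through the total bath spin [4]. The solutions for unequal couplings developed for quantum dots [5,6] concern a different, Heisenberg, Hamiltonian. We know of no solution of (1) for fixed unequal angles.

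Here we derive one, and prove the following.

(a) The dynamics has a limit on the time scale $N^{1/4}/\Delta$, given in closed form for any distribution of angles, apart from one resonant case.

(b) No dissipation occurs on this scale, for *any* fixed ratio $\Delta/\omega_0$.

(c) Unequal angles freeze a finite fraction of the states with $M=0$. Equation (2) does not contain this effect.

**(i) The model and its solution.** Apply $U$ to the $\downarrow$ component of the state, and rotate each bath spin suitably about $z$. Then $H=H_0+K$, with
$$
H_0=\omega_0\big(|{\uparrow}\rangle\langle{\uparrow}|A-|{\downarrow}\rangle\langle{\downarrow}|B\big),\qquad K=-\tfrac12\Delta\tau_x,
$$
$$
A=\tfrac12\sum_k\sigma_k^z,\qquad B=\tfrac12\sum_k\vec e(\theta_k)\cdot\vec\sigma_k,\qquad \vec e(\theta)=(\sin\theta,0,\cos\theta). \tag{3}
$$
Here $\theta_k\in[0,\pi]$ and $\sin^2(\theta_k/2)=[1-(n_k^z)^2]\sin^2\alpha_k$. The form (3) also describes "orthogonality blocking" [2,3], where spin $k$ sees two fields $\vec\gamma_k^{\uparrow},\vec\gamma_k^{\downarrow}$ of magnitude $\omega_0$. In that case $\theta_k$ is the angle between $\vec\gamma_k^\uparrow$ and $-\vec\gamma_k^\downarrow$.

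Assume that the distribution of the $\theta_k$ converges weakly to a measure $\mu$, and put
$$
c=\int\cos\theta\,d\mu,\qquad s=\int\sin^2\theta\,d\mu .
$$

**Theorem.** *Let $s>0$, let $\Delta,\omega_0>0$ be fixed, and let $M/\sqrt N\to m$. Exclude the case in which $m=0$ and $\mu$ is a point mass at a rational multiple of $\pi$. Then, uniformly for bounded $\Gamma t$,*
$$
{\cal P}_M(t)=1-\frac p2\big[1-F(\Gamma t)\big]+o(1),\qquad F(z)=\int_0^\infty d\rho\,2\rho e^{-\rho^2}J_0\big(z/\sqrt\rho\big), \tag{4}
$$
$$
\Gamma=\Delta\Big(\frac{8}{\pi^2sN}\Big)^{1/4},\qquad p=\sqrt{\frac{s}{1-c^2}}\;\exp\Big[-\frac{m^2(1+c)}{2(1-c)}\Big]. \tag{5}
$$
*Over the same times, the probability that $H_0$ differs from its initial value tends to zero.*

The proof occupies (ii)–(v). Let $P_a$ and $Q_b$ project on $A=a$ and $B=b$, and put $\kappa=\sqrt N/2$. Resonant tunneling connects $a=M/2$ with $b=-M/2$, with amplitudes given by the singular values of $Q_bP_a$. In (ii)–(iv) we allow any eigenvalues with $a/\kappa\to m$ and $b/\kappa\to-m$, and drop the subscripts. We write ${\rm tr}={\rm Tr}/{\rm Tr}P$ and $\|T\|_2^2={\rm tr}\,T^\dagger T$.

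We are guided by the semiclassical rule that an overlap is a sum over crossings of classical orbits [7]. That rule cannot simply be invoked, because the number of degrees of freedom diverges here. We use operator identities instead.

**(ii) Exact identities.** Write $B=B_0+B_1$ and $A=A_0+A_1$, with
$$
B_0=\tfrac12\sum_k\cos\theta_k\,\sigma_k^z,\qquad A_0=\tfrac12\sum_k\cos\theta_k\,\vec e(\theta_k)\cdot\vec\sigma_k,
$$
and let $C=\frac12\sum_k\sin\theta_k\,\sigma_k^y$. Then $[A,B]=iC$ and $[A,C]=-iB_1$. A rotation of each spin by $\pi$ about the bisector of $\vec e_z$ and $\vec e(\theta_k)$ exchanges $A$ with $B$ and reverses $C$. Every statement below therefore has a mirror image.

Each of $A,B$ changes the eigenvalue of the other by at most one (they form a Dolan–Grady pair [8]). Let $S={\rm sgn}(B-b)$, with ${\rm sgn}\,0=0$. Comparing matrix elements between eigenspaces of $B$ gives
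$$
[A,S]=\{Q,[A,B]\}=i\{Q,C\}.
$$
Now $P[A,S]P=0$ and $P[A,S]CP=-PS[A,C]P$. Hence
$$
P(QC+CQ)P=0,\qquad P(QC^2+CQC)P=PSB_1P. \tag{6}
$$

There is also a conservation law. The operators
$$
X_N=B_1^2+C^2-(B_0-b)^2,\qquad Y_N=A_1^2+C^2-(A_0-a)^2
$$
commute with $A$ and $B$ respectively. Substituting $B_1=(B-b)-(B_0-b)$ gives $QX_NP=Q(C^2+[B,B_0])P$. Likewise $QY_NP=Q(C^2-[A,A_0])P$. Since $[B,B_0]=-[A,A_0]$, we have $QP\,X_N=Y_N\,QP$. So resonant tunneling conserves $X_N\oplus Y_N$ exactly, for all $N$ and all angles.

**(iii) Collective variables.** Order the spins by increasing $\theta_k$, and label them by $\epsilon_k=(-1)^k$. For a vector function $\vec f(\theta,\epsilon)$ that is a trigonometric polynomial in $\theta$, define
$$
\hat x(\vec f)=N^{-1/2}\sum_k\vec f(\theta_k,\epsilon_k)\cdot\vec\sigma_k .
$$
Let $x(\vec f)$ be classical centered Gaussian variables. Their covariance is the average of $\vec f\cdot\vec f'$ over $\mu$ and over $\epsilon=\pm1$. A polynomial $G$ in the $\hat x$ has a *symbol* $g$, obtained by replacing $\hat x$ with $x$.

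Denote the symbols of $A,B,B_0,B_1,C,A_0,A_1$, each divided by $\kappa$, by $x_A,x_B,\zeta,u,v,\zeta',u'$. Let ${\mathbb E}_A$ be the expectation conditioned on $x_A=m$. Define a finite Gaussian measure $\nu$ on $\Sigma=\{x_A=m,\ x_B=-m\}$ by
$$
\int g\,d\nu={\mathbb E}_A[\delta(x_B+m)\,g].
$$
The following is a local version of the tracial central limit theorem [9].

**Lemma.** *For polynomials $G,G'$ with symbols $g,g'$,*
$$
{\rm tr}\,PG\to{\mathbb E}_A\,g,\qquad \kappa\,{\rm tr}\,PGQG'\to\int gg'\,d\nu. \tag{7}
$$
*Also $\|P_{a'}Q_{b'}\|_2^2\le{\rm const}/\kappa$ for all $a',b'$.*

*Proof.* Insert $P=\int_{-\pi}^{\pi}\frac{d\xi}{2\pi}e^{i\xi(A-a)}$, and the same formula for $Q$ with variable $\eta$. Generate $G$ and $G'$ by differentiating products of $e^{t_j\hat x(\vec f_j)}$ at $t_j=0$. The normalized trace $2^{-N}{\rm Tr}$ factorizes over the spins. Since Pauli matrices are traceless, for complex $|t_j|\le1$ the $k$th factor is
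$$
\cos\tfrac\xi2\cos\tfrac\eta2-\cos\theta_k\sin\tfrac\xi2\sin\tfrac\eta2+O\Big(\frac{|\xi|+|\eta|}{\sqrt N}+\frac1N\Big).
$$
The explicit part has modulus at most $1-\frac12(1-|\cos\theta_k|)(\sin^2\frac\xi2+\sin^2\frac\eta2)$.

Put $(\xi,\eta)=(\xi',\eta')/\kappa$. Because $s>0$, the product of the factors is bounded by an $N$-independent Gaussian in $(\xi',\eta')$. Expansion to second order shows that it converges pointwise to
$$
{\mathbb E}\exp\Big[i\xi'x_A+i\eta'x_B+\sum_jt_jx(\vec f_j)\Big].
$$
The same argument with $\eta=0$ treats ${\rm Tr}\,PG$ and ${\rm Tr}\,P$. Dominated convergence and Cauchy's formula now give (7). The dominating Gaussian does not depend on $a,b$, which gives the last bound. ∎

Rotations of all spins about $\vec e_z$, or about $\vec e(\theta)$, act linearly on the variables $x$. Call their orbits $A$-circles and $B$-circles. On an $A$-circle, $\zeta$ and $r^2=u^2+v^2$ are constant, while $x_B=\zeta+u$ oscillates. The symbols of $X_N/\kappa^2$ and $Y_N/\kappa^2$ tend to
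$$
X=r^2-(\zeta+m)^2,\qquad Y=u'^2+v^2-(\zeta'-m)^2 .
$$
An $A$-circle in $\{x_A=m\}$ crosses $\Sigma$ at the two points $v=\pm\sqrt X$ if $X>0$, and misses it if $X<0$. On $\Sigma$ we have $X=Y=v^2$. Averaging $\delta(x_B+m)$ around a circle gives, for $A$-invariant $h$,
$$
\int_{\pm v>0}h\,d\nu={\mathbb E}_A\Big[\frac{h\,1_{X>0}}{2\pi\sqrt X}\Big]. \tag{8}
$$

Under ${\mathbb E}_A$ the variables $u,v,\zeta$ are independent. The first two are centered with variance $s$. The third has mean $cm$ and variance $1-s-c^2$. For $y\ge0$, therefore,
$$
{\rm Prob}(X>y)={\mathbb E}_A\,e^{-[y+(\zeta+m)^2]/2s}=p\,e^{-y/2s}, \tag{9}
$$
with $p$ as in (5).

**(iv) Tunneling amplitudes.** The main step is the following.

**Proposition.** *The eigenvalue distribution of $\kappa PQP$ on the range of $P$ converges weakly, together with its mean, to the law of*
$$
\frac{2\cos^2\varphi}{\pi\sqrt X}\,1_{X>0}, \tag{10}
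$$
*where $\varphi$ is uniform and independent of $X$.*

*Step 1: the limit algebra.* It suffices to prove convergence along each free ultrafilter. Consider sequences of operators on ${\rm Ran}\,P\oplus{\rm Ran}\,Q$. The norm-bounded sequences, modulo those with $\|T_N\|_2\to0$, form a finite von Neumann algebra (the tracial ultraproduct). Its affiliated, possibly unbounded, operators form a $*$-algebra. This algebra is complete for convergence in measure, and its operations are continuous [10].

A sequence with bounded $\|T_N\|_2$, or a product of such sequences, differs from a norm-bounded sequence by operators of arbitrarily small relative rank. It therefore defines an affiliated operator $[T]$. This map respects sums, products and adjoints, and hence resolvents. Thus spectral distributions converge, and $\|[T]\|_2\le\lim\|T_N\|_2$.

In $PGP$ only the part of $G$ that commutes with $A$ survives. Its symbol is the average of $g$ over $A$-circles, and by (7) $[PGP]$ depends only on this average. So the $A$-invariant polynomials act as commuting operators on $[P]$, with trace ${\mathbb E}_A$.

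The invariants of degree at most two separate the circles. They have exponential moments, so their moments fix their joint law. The action therefore extends to all $A$-invariant Borel functions. Likewise the $B$-invariant functions act on $[Q]$. We use the same letter for a function and its operator.

For a polynomial symbol $g$, define
$$
V[g]=[\kappa^{1/2}QGP],\qquad V=V[1],\qquad V'=V[v].
$$
By (7), $V[g]$ depends only on the restriction of $g$ to $\Sigma$. Moreover $V[gh]=V[g]h$ for $A$-invariant polynomials $h$, and $V[hg]=hV[g]$ for $B$-invariant ones. In particular
$$
V[g]X=V[gv^2]=YV[g]. \tag{11}
$$
Hence $X$ commutes with every $V[g]^\dagger V[g']$.

*Step 2: no tunneling for $X<0$.* By (7), the moments of the measure $\kappa\,{\rm tr}\,[PQP\,1(X_N/\kappa^2\in\cdot)]$ converge to those of $v^2$ under $\nu$. These moments determine the limit, which has no weight on the negative axis. Thus $Vf(X)=0$ for every bounded continuous $f$ supported there. Since $X$ has no atom at zero,
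$$
V=V\chi,\qquad \chi=1_{X>0}.
$$

*Step 3: two amplitudes of equal size.* We take the limit of (6). For a polynomial $q$, the operator $[Pq(\hat x_B)\hat uP]$ is the circle average of $q(x_B)u$.

By (7), the spectral measure of $\hat x_B$ in the Hilbert–Schmidt vector $\hat uP$ converges, with all moments, to an absolutely continuous measure with Gaussian tails. Polynomials are dense in its $L^2$ space. We may therefore replace $S$ by a polynomial in $\hat x_B$, with an arbitrarily small limiting error in $\|\cdot\|_2$. Consequently
$$
[PS\hat uP]=\int_0^{2\pi}\frac{d\phi}{2\pi}\,r\cos\phi\;{\rm sgn}(\zeta+m+r\cos\phi)=\frac2\pi\sqrt X\,\chi .
$$
With (11), the identities (6) become
$$
V^\dagger V'+V'^\dagger V=0,\qquad V^\dagger VX+V'^\dagger V'=\frac2\pi\sqrt X\,\chi .
$$
Set $W_\pm=\frac12(V\pm V'X^{-1/2})\chi$, so that $V=W_++W_-$. The last two equations and their mirror images give
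$$
W_\pm^\dagger W_\pm=\frac{\chi}{2\pi\sqrt X},\qquad W_\pm W_\pm^\dagger=\frac{\chi'}{2\pi\sqrt Y},\qquad\chi'=1_{Y>0}.
$$
Thus $w_\pm=W_\pm(2\pi\sqrt X)^{1/2}$ are unitaries from the range of $\chi$ onto that of $\chi'$. Their relative phase $Z=w_+^\dagger w_-$ is unitary on the range of $\chi$ and commutes with $X$. We obtain
$$
V^\dagger V=\frac{2+Z+Z^\dagger}{2\pi\sqrt X}\,\chi . \tag{12}
$$
It remains to find the spectrum of $Z$.

*Step 4: $Z$ implements a classical map.* Let $h$ be a $B$-invariant polynomial. Let $h_\pm$ be the $A$-invariant functions on $\{X>0\}$ that give its values at the crossings $v=\pm\sqrt X$.

On $\Sigma$ we can write $r^{2l}h=g_0+g_1v$, for some integer $l$ and $A$-invariant polynomials $g_0,g_1$. Indeed, a term of angular momentum $\pm j$ about $z$, multiplied by $r^{2j}$, is an invariant times $(u\pm iv)^j$. One then substitutes $u=-m-\zeta$ and $v^2=X$. It follows that
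$$
hVr^{2l}=Vg_0+V'g_1,\qquad hV'r^{2l}=V'g_0+VXg_1 .
$$
Since $h_\pm=(g_0\pm g_1\sqrt X)/r^{2l}$, this gives $hW_\pm=W_\pm h_\pm$, that is,
$$
w_\pm^\dagger h\,w_\pm=h_\pm . \tag{13}
$$
By functional calculus, (13) holds for all $B$-invariant Borel functions.

Let $\iota_A$ and $\iota_B$ exchange the two points of $\Sigma$ on the same $A$-circle and the same $B$-circle, respectively. Both reverse $v$, so $\Phi=\iota_B\circ\iota_A$ maps $\Sigma_+=\Sigma\cap\{v>0\}$ to itself.

A function $f$ on $\Sigma_+$ has an $A$-invariant extension $f^A$ and a $B$-invariant extension $f^B$. By (13), $w_+^\dagger f^Bw_+=f^A$ and $w_-^\dagger f^Bw_-=(f\circ\Phi)^A$. Hence
$$
Z^\dagger f^AZ=(f\circ\Phi)^A. \tag{14}
$$

*Step 5: $\Phi$ is aperiodic.* The map $\iota_A$ is a rotation about $\vec e_z$ by an angle $\xi$, and $\iota_B$ is a rotation about $\vec e(\theta)$ by an angle $\eta$, where
$$
e^{i\xi}=\frac{u-iv}{u+iv},\qquad e^{i\eta}=\frac{u'+iv}{u'-iv}.
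$$
Put $\tilde z=x(\epsilon\,\vec e_z)$ and $\tilde v=x(\epsilon\sin\theta\,\vec e_y)$. For each $n\ge1$, the difference $D_n=\tilde z\circ\Phi^n-\tilde z$ is a rational function of finitely many Gaussian coordinates on $\Sigma$. If it is not identically zero, it is nonzero almost everywhere.

Suppose first that neither $u$ nor $u'$ vanishes identically on $\Sigma$. The coordinates $v$ and $\tilde v$ are unconstrained, so we can choose a point with $v=0$ and $uu'\tilde v\neq0$. Near it, both maps differ from the identity by $O(v)$. The map $\iota_A$ fixes $\tilde z$, and $\iota_B$ changes it by $\eta\tilde v+O(\eta^2)$. Thus
$$
D_n=-2n\,v\tilde v/u'+O(v^2)\not\equiv0 .
$$

The function $u$, or $u'$, is constant on $\Sigma$ only if $\mu$ is a point mass, at $\theta_0$ say. Then $u'=-u=(1+c)m$, so the only remaining case is $m=0$. Here both maps are rotations by $\pi$, and $\Phi$ is a rotation by $2\theta_0$ about the $y$ axis. By hypothesis $\theta_0/\pi$ is irrational, so again $D_n\not\equiv0$.

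We finish with the standard argument for free actions [11]. Let $f=\arctan\tilde z$. By (14) and cyclicity of the trace,
$$
{\rm tr}\,\big[h\,(f-f\circ\Phi^n)^A\,Z^n\big]=0
$$
for all bounded $A$-invariant $h$. By (8), the middle factor is nonzero almost everywhere on $\{X>0\}$. Hence ${\rm tr}\,hZ^n=0$ for all such $h$ and all $n\ne0$.

So $Z=e^{2i\varphi}$ is uniformly distributed and independent of $X$, and (12) gives (10). By (8) the mean of (10) is $\nu(\Sigma)$, which by (7) is the limit of $\kappa\,{\rm tr}\,PQP$. ∎

**(v) Decoherence without dissipation.** We now show that nonresonant processes are negligible, however large the fixed ratio $\Delta/\omega_0$ is.

Weak convergence together with convergence of the mean implies uniform integrability. So for any $\delta>0$ we can split $\kappa^{1/2}QP$ into a part with bounded singular values, at most $L$, and a part of $\|\cdot\|_2$ norm at most $\delta$. For any $a'$ this gives
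$$
\kappa^{1/2}\|P_{a'}QP\|_2\le L\|P_{a'}Q\|_2+\delta .
$$
By the Lemma,
$$
\|P_{a'}QP\|_2=o(\kappa^{-1/2}), \tag{15}
$$
and the mirror statement holds as well.

Take $a=M/2$ and $E=\omega_0a$. The projector on $H_0=E+j\omega_0$ is $\Pi_j=P_{a+j}\oplus Q_{-a-j}$. Put
$$
\Pi=\Pi_0,\qquad R=-\sum_{j\ne0}\frac{\Pi_j}{j\omega_0}.
$$
The Lemma gives $\|\Pi_jK\Pi\|_2=O(\kappa^{-1/2})$ uniformly in $j$. Hence $\|RK\Pi\|_2=O(\kappa^{-1/2})$. Equation (15) gives $\|\Pi_iK\Pi_jK\Pi\|_2=o(\kappa^{-1/2})$ for fixed $i,j$.

Now consider $R_1KR_2K\Pi$, where each of $R_1,R_2$ is $R$ or $\Pi$. Dropping the terms with $|j|>L$ from $R_2$ costs $O((L\kappa)^{-1/2})$. Dropping them from $R_1$ costs $O(L^{-1}\kappa^{-1/2})$. As $L$ is arbitrary,
$$
\|R_1KR_2K\Pi\|_2=o(\kappa^{-1/2}). \tag{16}
$$

Define $H_r=\Pi K\Pi$ and the dressing operator $\Omega=\Pi+RK\Pi+RKRK\Pi$. Since $(H_0-E)R=\Pi-1$,
$$
(H-E)\Omega-\Omega H_r=\Pi KRK\Pi+KRKRK\Pi-RK\Pi K\Pi-RKRK\Pi K\Pi .
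$$
Every term on the right is $o(\kappa^{-1/2})$ by (16), and $\|\Omega-\Pi\|_2\to0$. Duhamel's formula therefore yields
$$
\big\|e^{-i(H-E)t}\Pi-e^{-iH_rt}\Pi\big\|_2\le o(1)+t\,o(\kappa^{-1/2}).
$$
This tends to zero for bounded $\Gamma t$, because $\Gamma\propto\kappa^{-1/2}$.

The state thus stays in its eigenspace of $H_0$, which is the last assertion of the Theorem. Within that eigenspace,
$$
{\cal P}_M(t)=\tfrac12\Big[1+{\rm tr}\,P\cos\big(\Delta t\sqrt{PQP}\big)\Big]+o(1).
$$
By the Proposition and (9), the frequency $\Delta\sqrt{PQP}$, in units of $\Gamma$, tends to zero with probability $1-p$. With probability $p$ we have $X=2s\rho^2$, where $\rho$ has density $2\rho e^{-\rho^2}$, and the frequency is
$$
\Delta\Big(\frac{2}{\pi\kappa\sqrt X}\Big)^{1/2}|\cos\varphi|=\Gamma\,\frac{|\cos\varphi|}{\sqrt\rho}.
$$
Averaging over $\varphi$ gives $J_0$, and hence (4). The convergence is uniform for bounded $\Gamma t$, since the mean scaled frequency is bounded. This proves the Theorem. ∎

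For a thermal bath with $\omega_0\sqrt N/2k_BT\to\beta<\infty$, the variable $M/\sqrt N$ becomes Gaussian, with mean $-\beta$ and unit variance. Neither $F$ nor $\Gamma$ depends on $m$. The thermal average is therefore again (4), with $p$ replaced by
$$
\bar p=\sqrt{\frac{s}{2(1+c)}}\;e^{-(1+c)\beta^2/4}. \tag{17}
$$
No case need be excluded here, since $m=0$ has zero weight.

**(vi) Strong coupling vs weak coupling.** For small angles $s\simeq8\lambda/N$, and (5) reduces to $\Gamma\simeq\Delta(\pi^2\lambda)^{-1/4}$ and $p\simeq e^{-M^2/4\lambda}$. This agrees with the large-$\lambda$ asymptotics of (2). The shape $F$ is thus implicit in Ref. [1]. The Theorem shows that this shape holds at all coupling strengths, and it supplies the rate and the weight, neither of which is a function of $\lambda$ and $M$ alone.

The function $F$ decays rapidly. Write $J_0={\rm Re}\,H_0^{(1)}$ in (4), and rotate the contour by $\rho\to e^{-i\pi/5}\rho$. Apart from powers, the integrand is then bounded by $\exp[-\cos(2\pi/5)(\rho^2+z/\sqrt\rho)]$. The minimum of $\rho^2+z/\sqrt\rho$ is $5(z/4)^{4/5}$, so
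$$
F(z)=O\big(e^{-z^{4/5}/2}\big).
$$

The final plateau differs qualitatively from (2). At $M=0$, Eq. (2) relaxes to $1/2$ for every $\lambda>0$. The true plateau is $1-p/2$, with
$$
p^2=\frac{s}{s+{\rm Var}_\mu(\cos\theta)} . \tag{18}
$$
It exceeds $1/2$ whenever $\mu$ is not a point mass. For isotropically distributed axes, $p=\sqrt{2/3}$, so 18% of the states are frozen. For equal numbers of spins at $\theta$ and $\pi-\theta$, $p=\sin\theta$, so the frozen fraction can approach one.

The mechanism is visible in the bias $\omega_0(A+B)$ between the two system states. As the bath precesses, this bias has a static part proportional to $m+\zeta$ and an oscillating part of amplitude proportional to $r$. If the static part is larger, so that $X<0$, the system never passes through resonance. With equal angles, $M=0$ forces the static part to vanish. With unequal angles it does not.

The exclusion in the Theorem cannot be dropped. Take all $\theta_k=\pi/2$ and $M=0$. The amplitude in the sector of total bath spin $j$ is the Legendre polynomial of degree $j$ at zero, which vanishes for odd $j$. Half the states are then frozen, although (5) gives $p=1$.

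**(vii) Other implications.** The two-path Hamiltonian of Refs. [2,3] has $\frac12(e^{i\phi_0}U+e^{-i\phi_0}U^\dagger)$ in place of $U$. If $\vec n_k\perp z$, then $U^\dagger=e^{i\pi A}Ue^{-i\pi A}$. Each block of $K$ is then multiplied by a number of modulus at most one, and the argument of (v) is unchanged. Equation (4) holds with $\Gamma$ multiplied by $|\cos(\phi_0+\pi M/2)|$.

Decoherence without dissipation thus needs neither small angles nor $\omega_0\gg\Delta$. In a large bath, the small overlap between polarization groups enforces the constraint on $H_0$ by itself.

Like the solution (2), our result assumes equal hyperfine splittings and no interactions between bath spins. The proof gives no rate of convergence in $N$. It also leaves open when the frozen states are released at times much longer than $1/\Gamma$.
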